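# Ordered sets of principal lattice congruences beyond cofinal chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grätzer proved that every bounded poset is isomorphic to the poset Princ $L$ of principal congruences of a lattice $L$. Czédli extended this to posets with a zero and a cofinal chain. We prove a representation theorem in which the chain is replaced by a cofinal semilattice. For a class of infinite congruence lattices, we determine exactly which sets of congruences can be the principal ones. We also show that a directed poset with zero need not be of the form Princ $L$, which answers Grätzer's Problem 1 in the negative.

## 1. Known and new results

*Semilattice* means join-semilattice with zero, and subsemilattices contain the zero. The semilattice $\operatorname{Con}_c L$ of compact congruences of a lattice $L$ is *distributive*: if $d\le a\vee b$, then $d=a'\vee b'$ for some $a'\le a$ and $b'\le b$. Join-irreducible elements are nonzero. In a distributive semilattice they are join-prime.

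A poset $P$ is *representable* if $P\cong\operatorname{Princ}L$ for some lattice $L$. For a subset $P$ of a semilattice $D$, the pair $(D,P)$ is *realizable* if, for some lattice $L$, an isomorphism $\operatorname{Con}_cL\to D$ maps $\operatorname{Princ}L$ onto $P$.

### Previous results

Grätzer [1] proved that every bounded poset is representable, and by a finite lattice if the poset is finite. He asked whether every directed poset with zero is representable (Problem 1), and which pairs are realizable (Problem 2). To my knowledge, the best results on these questions are the following.

* Every poset with a zero and a cofinal chain is representable. In particular, every countable directed poset with zero is representable (Czédli [2]).
* Every semilattice of the form $\operatorname{Con}_cM$ is representable (Grätzer and Schmidt [3]).
* For finite $D$ with a join-irreducible unit, Grätzer [5] characterized the realizable pairs by colored chains. Grätzer and Lakser [6] determined the finite $D$ for which the smallest possible $P$ is realizable, and Czédli [7] those for which every candidate $P$ is.

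### New results

**Theorem A.** *Let $P$ be a poset with zero. Let $S$ be a cofinal subset containing $0$ such that any two elements of $S$ have a join in $P$, and this join lies in $S$. Assume that*

1. *$S\cong\operatorname{Con}_cM$ for some lattice $M$;*
2. *whenever $p\in P\setminus S$ and $p\le s\in S$, there is a join-irreducible element $c$ of $S$ with $p\le c\le s$.*

*Then $P$ is representable, and by a finite lattice if $P$ is finite.*

Condition 1 holds for every distributive lattice with zero [8] and every distributive semilattice of size at most $\aleph_1$ [9]. Taking $S=\{0,1\}$ gives the posets of Grätzer's theorem. Taking $S$ to be a chain gives Czédli's theorem. Taking $S=P$ gives the posets of the Grätzer–Schmidt theorem.

Here are examples covered by none of these three results. Let $I$ be an uncountable set and $S$ the lattice of its finite subsets. Let $Q$ be any poset, and let $q\mapsto A_q$ be any order-reversing map from $Q$ to the nonempty subsets of $I$. Order the disjoint union $P=S\cup Q$ by adding the relations $\emptyset<q$, and $q<s$ whenever $s\cap A_q\neq\emptyset$. Theorem A applies, although $P$ has no cofinal chain. If $Q$ has distinct maximal elements $q,q'$ with $|A_q\cap A_{q'}|\ge2$, then $P$ is not a semilattice either.

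For a poset $J$, let $D(J)$ be the semilattice of finitely generated down-sets of $J$, with $j$ identified with ${\downarrow}j$. A *word* over $J$ is a nonempty finite sequence $w=j_1\cdots j_n$. Its length is $|w|=n$ and its *value* is $\|w\|=j_1\vee\dots\vee j_n$. It is a *$P$-word* if every subword (block of consecutive letters) has its value in $P$. Consider two conditions on a set $P\subseteq D(J)$.

* **(C1)** $\{0\}\cup J\subseteq P$, and every nonzero element of $P$ is the value of a $P$-word.
* **(C2)** $J$ has a cofinal subset all of whose finite joins lie in $P$.

**Theorem B.** *Let $J$ be a poset and $P\subseteq D(J)$.*

*(a) If $J$ is directed, then (C1) and (C2) imply that $(D(J),P)$ is realizable.*

*(b) Let $J$ satisfy the descending chain condition (DCC). Assume that $J$ has a cofinal chain or that every countable subset of $J$ has an upper bound. Then $(D(J),P)$ is realizable if and only if (C1) and (C2) hold.*

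*(c) Let $J$ be arbitrary, let $Y\subseteq J$, and let $P$ consist of $0$, the elements of $J$, and the finite joins of elements of $Y$. Then $(D(J),P)$ is realizable if and only if $Y$ is cofinal in $J$ or $J$ has a cofinal chain.*

For finite $J$, part (b) is the characterization in [5]. Condition (C2) is the new ingredient in the uncountable case. Part (c) contains the existence half of [6]. Part (b) also characterizes representability within a class of abstract posets (Corollary 7).

**Theorem C.** *Let $\lambda$ be an infinite regular cardinal and $V$ a vector space. The lattice of subspaces of $V$ of dimension less than $\lambda$ is representable if and only if $\dim V\le\lambda$. Consequently:*

*(a) Some directed poset with zero of size $\aleph_1$ is not representable. It can be chosen to be a modular lattice with finite principal ideals.*

*(b) The lattice of countable $\mathbb Q$-subspaces of $\mathbb R$ is representable if and only if the Continuum Hypothesis holds.*

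*(c) The class of representable posets is not definable by a sentence of $\mathcal L_{\infty\infty}$.*

By [2], the cardinality in (a) is the least possible.

I do not claim a characterization of all representable posets. Also, the construction below does not reproduce the length-5 property of Grätzer's lattices for bounded $P$.

Apart from textbook facts, the proofs use two published results.

* **(R1)** [3] Every lattice has a congruence-preserving extension that is *regular*, meaning that two congruences sharing a class are equal. A finite lattice has a finite such extension.
* **(R2)** (Dilworth; Grätzer and Schmidt [4]) For every poset $X$ there is a lattice $M$ with $\operatorname{Con}_cM\cong D(X)$. It can be chosen finite if $X$ is finite.

Several ideas are adapted from earlier work. The arrows in Section 4 are versions of Grätzer's gadget [1] and flags [5]. Replacing points by chains is a variant of Day's doubling [10]. The bookkeeping uses semilattice-valued distances as in [11], which play the role of Czédli's quasi-colorings [2].

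## 2. Necessary conditions

**Lemma 1.** *Let $L$ be a lattice and $o\in L$. Then $T=\{\operatorname{con}(a,b):a\le o\le b\}$ is a cofinal subsemilattice of $\operatorname{Con}_cL$ contained in $\operatorname{Princ}L$.*

*Proof.* If $a,a'\le o\le b,b'$, then
$$\operatorname{con}(a,b)\vee\operatorname{con}(a',b')=\operatorname{con}(a\wedge a',b\vee b').$$
Indeed, both sides equal the least congruence in which the class of $o$ contains $a,a',b,b'$. Moreover, $\operatorname{con}(x,y)\le\operatorname{con}(x\wedge y\wedge o,\,x\vee y\vee o)$ for all $x,y$. ∎

*Proof of Theorem C.* Let $P$ be the lattice in question. If $\dim V\le\lambda$, well-order a basis in type at most $\lambda$. By regularity of $\lambda$, the spans of the initial segments of size less than $\lambda$ form a cofinal chain. So $P$ is representable by [2], or by Theorem A.

Conversely, identify $P$ with $\operatorname{Princ}L$ and take $T$ from Lemma 1. Suppose that $s,t\in T$ are incomparable, and choose vectors $x\in s\setminus t$ and $y\in t\setminus s$. The span of $x+y$ lies below $s\vee t$, but below neither $s$ nor $t$. This is impossible, because an atom of $\operatorname{Princ}L$ is an atom of $\operatorname{Con}_cL$ and hence is join-prime. So $T$ is a chain, and its union is $V$.

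Suppose that $\dim V>\lambda$. Choose $\lambda$ independent vectors and, for each, a member of $T$ containing it. These members have no common upper bound in $P$, so they are cofinal in the chain $T$. Their union is therefore $V$, yet it has dimension at most $\lambda$. This is a contradiction.

For (a), take $\lambda=\aleph_0$ and a space of dimension $\aleph_1$ over $\mathbb F_2$. For (b), take $\lambda=\aleph_1$.

For (c), take spaces of dimensions $\lambda$ and $\lambda^+$ over the same field. The linear isomorphisms between their subspaces of dimension less than $\lambda$ induce partial isomorphisms between the two posets. By regularity of $\lambda$, these can be extended back and forth by fewer than $\lambda$ elements at a time. So the two posets are $\mathcal L_{\infty\lambda}$-equivalent, and exactly one is representable. Finally, $\lambda$ can be arbitrarily large. ∎

**Lemma 2.** *If $\operatorname{Princ}L$ satisfies DCC, then any $a<b$ in $L$ are joined by a chain $a=x_0<\dots<x_n=b$ in which every $\operatorname{con}(x_{i-1},x_i)$ is join-irreducible in $\operatorname{Con}_cL$.*

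*Proof.* Use induction on $\operatorname{con}(a,b)$. If it is not join-irreducible, write it as $\alpha\vee\beta$ with $\alpha$ and $\beta$ strictly smaller. There is a finite chain from $a$ to $b$ each of whose steps is collapsed by $\alpha$ or by $\beta$. Apply the induction hypothesis to these steps. ∎

**Lemma 3.** *Under the hypotheses of Theorem B(b), realizability implies (C1) and (C2).*

*Proof.* Identify $(\operatorname{Con}_cL,\operatorname{Princ}L)$ with $(D(J),P)$. Join-irreducible compact congruences are principal, so $\{0\}\cup J\subseteq P$. By König's lemma, $D(J)$ inherits DCC from $J$, so Lemma 2 applies. The congruences of the steps of a chain as in Lemma 2 form a $P$-word of value $\operatorname{con}(a,b)$. This proves (C1).

A cofinal chain in $J$ witnesses (C2). So assume that every countable subset of $J$ has an upper bound. Fix $o\in L$. For $j\in J$, put
$$Y^+(j)=\{c\in J: c\ge j,\ c=\operatorname{con}(x,y)\text{ for some }o\le x\le y\text{ with }j\nleq\operatorname{con}(o,x)\}.$$
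Define $Y^-(j)$ in the same way with $o\ge x\ge y$.

All finite joins of elements of $Y^+(j)$ lie in $P$. Indeed, let $c_i=\operatorname{con}(x_i,y_i)$ be finitely many such elements, and put $z=\bigvee x_i$. Then $j\nleq\bigvee\operatorname{con}(o,x_i)=\operatorname{con}(o,z)$, so $c_i\nleq\operatorname{con}(o,z)$. On the other hand,
$$c_i\le\operatorname{con}(o,z)\vee\operatorname{con}(z,z\vee y_i)\quad\text{and}\quad\operatorname{con}(z,z\vee y_i)\le c_i.$$
Hence $c_i=\operatorname{con}(z,z\vee y_i)$, and $\bigvee c_i=\operatorname{con}(z,z\vee\bigvee y_i)\in P$. The same holds for $Y^-(j)$ by duality.

It remains to show that some $Y^\pm(j)$ is cofinal in $J$. Suppose not. Then we can choose $j_0\le j_1\le\cdots$ such that $j_{n+1}$ lies below no member of $Y^+(j_n)\cup Y^-(j_n)$. Let $j\in J$ be an upper bound of this sequence. By Lemma 1, join-primeness and duality, we may assume that $j\le\operatorname{con}(o,b)$ for some $b>o$. Take a chain $o=x_0<\dots<x_k=b$ as in Lemma 2.

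We show by induction that $j_n\nleq\operatorname{con}(o,x_n)$ for $n\le k$. This is clear for $n=0$. If it holds for $n$ but fails for $n+1$, then $c=\operatorname{con}(x_n,x_{n+1})\ge j_{n+1}$. Then $c\in Y^+(j_n)$, contrary to the choice of $j_{n+1}$. The case $n=k$ now contradicts $j_k\le j\le\operatorname{con}(o,b)$. ∎

## 3. Distances and links

All the positive results follow from the next theorem, which is proved in this section and the next.

**Theorem 4.** *Let $D$ be a distributive semilattice. Let $S$ be a subsemilattice isomorphic to $\operatorname{Con}_c$ of some lattice, and let $J$ be a set of join-irreducible elements of $D$. Put $X=J\cap S$, and let $S\cup J\subseteq P\subseteq D$. Assume:*

* **(H1)** *$S\cup J$ generates $D$.*
* **(H2)** *If $j\in J$ and $j\le s\in S$, then $j\le c\le s$ for some $c\in X$.*
* **(H3)** *Every $p\in P\setminus S$ lies below an element of $X$ and is the value of a $P$-word over $J$.*

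*Then $(D,P)$ is realizable, and by a finite lattice if $D$ is finite.*

Fix these data. A *distance* on a lattice $A$ is a symmetric map $\delta:A^2\to D$ satisfying
$$\delta(x,x)=0,\qquad \delta(x,z)\le\delta(x,y)\vee\delta(y,z),$$
$$\delta(x\vee z,y\vee z)\le\delta(x,y),\qquad \delta(x\wedge z,y\wedge z)\le\delta(x,y).$$
For each $d\in D$, the relation $\delta(x,y)\le d$ is then a congruence. Hence $\operatorname{con}(x,y)\mapsto\delta(x,y)$ extends to a well-defined semilattice homomorphism $\bar\delta:\operatorname{Con}_cA\to D$.

A map is *nonexpansive* if it does not increase distances. Let $\mathrm{cl}$ be a nonexpansive closure operator on $A$. The closed elements form a lattice with meet $x\wedge y$ and join $\mathrm{cl}(x\vee y)$, and $\delta$ restricts to a distance on this lattice.

Call $o\in A$ a *root* if $\delta(x,y)\in S$ whenever $x$ is comparable with $o$ and $y\in A$. A *link* is a pair $(a,b)$ such that $a\wedge b=o$ or $a\vee b=o$, and $\delta(o,a)=\delta(o,b)\in X$.

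**Lemma 5.** *Let $A$ be a lattice with a distance $\delta$, a root $o$, and a given set of links. Then $A$ is a sublattice of a lattice $A'$ with a distance extending $\delta$ such that:*

1. *every distance involving an element of $A'\setminus A$ lies in $S$, so $o$ is still a root;*
2. *the natural map $\operatorname{Con}_cA\to\operatorname{Con}_cA'$ is onto;*
3. *$\operatorname{con}(o,a)=\operatorname{con}(o,b)$ in $A'$ for every given link $(a,b)$.*

*If $A$ is finite, so is $A'$.*

*Proof.* It suffices to treat one link, since we can then iterate transfinitely, taking unions at limit stages. By duality, assume $a\wedge b=o$. Put $c=\delta(o,a)$ and
$$G=\{x\ge o:\ c\nleq\delta(x\wedge a,a)\ \text{ or }\ c\nleq\delta(x\wedge b,b)\}.$$
This is an up-set that contains $a$ and $b$ but not $o$. Since $c$ is join-prime,
$$x,y\ge o\ \text{ and }\ c\nleq\delta(x,y)\quad\text{imply}\quad(x\in G\iff y\in G).\tag{1}$$

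Let $M_3$ be the five-element modular nondistributive lattice. Consider the sublattice $\{(x,n): n=0\text{ or }x\ge o\}$ of $A\times M_3$. Define the distance between $(x,n)$ and $(y,n')$ to be $\delta(x,y)$ if $n=n'$, and $\delta(x,y)\vee c$ otherwise. Put
$$\mathrm{cl}(x,n)=\begin{cases}(x\vee a\vee b,1)&\text{if }n\ne0\text{ and }x\in G,\\(x,n)&\text{otherwise.}\end{cases}$$
This is a closure operator, and it moves each point by a distance of at most $c$. So it does not increase any distance $d\ge c$. If two points are at distance $d\ngeq c$, then they have the same second coordinate, and by (1) the same case of the definition applies to both. Hence $\mathrm{cl}$ is nonexpansive.

Let $A'$ be the lattice of closed elements, and identify $A$ with $A\times\{0\}$. Every new element $(x,n)$ has $x\ge o$, which gives assertion 1.

Let $\tau$ be the congruence of $A'$ generated by any two distinct elements of the simple sublattice $\{o\}\times M_3$, and let $n$ be an atom of $M_3$. Joining $o$ and $a$ with $(o,n)$ gives $(o,n)$ and $(a\vee b,1)$, and $(o,1)$ lies between these. So $\tau\le\operatorname{con}(o,a)$. The map $z\mapsto(z\vee b)\wedge a$ sends $(o,0)$ to $o$ and $(o,1)$ to $a$. So $\tau=\operatorname{con}(o,a)$. By symmetry $\tau=\operatorname{con}(o,b)$, which proves assertion 3.

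Finally, let $\theta=\operatorname{con}((x,n),(y,n'))$. Meeting with $(x\vee y,0)$ shows that $\theta\ge\operatorname{con}(x,y)$. For $n\neq0$ we have $(x,n)=x\vee(o,n)$. It follows that $\theta=\operatorname{con}(x,y)$ if $n=n'$, and that always $\theta\le\operatorname{con}(x,y)\vee\tau$. If $n\ne n'$, the map $z\mapsto(z\vee o)\wedge(o,1)$ shows that $\theta\ge\tau$, so $\theta=\operatorname{con}(x,y)\vee\operatorname{con}(o,a)$. This proves assertion 2. ∎

**Lemma 6.** *There are a lattice $M$, finite if $S$ is finite, an element $o\in M$, and an identification $\operatorname{Con}_cM=S$ such that:*

* *each $s\in S$ equals $\operatorname{con}(u_s,v_s)$ for some $u_s\le o\le v_s$;*
* *each $c\in X$ equals both $\operatorname{con}(c^-,o)$ and $\operatorname{con}(o,c^+)$ for some $c^-\le o\le c^+$.*

*Proof.* By (R1), together with (R2) in the finite case, there is a regular lattice $M_0$ with $\operatorname{Con}_cM_0=S$, finite if $S$ is finite. Fix $o_0\in M_0$. By regularity, every congruence is generated by the class of $o_0$. By compactness, each $s\in S$ is therefore $\operatorname{con}(u_s,v_s)$ for some $u_s\le o_0\le v_s$.

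For each $c\in X$ take a copy $N_c$ of $M_3$ with a distinguished atom. Let $o\in M_0\times\prod N_c$ have $o_0$ and these atoms as its coordinates. Let $A$ be the sublattice of elements that differ from $o$ in finitely many coordinates. Regard each factor as a sublattice of $A$ passing through $o$, and let $c^-$ and $c^+$ be the bounds of $N_c$.

Define $\delta(x,y)$ to be the congruence generated by the $M_0$-coordinates, joined with all $c$ for which the $N_c$-coordinates differ. This is a distance with all its values in $S$, so $o$ is a root.

Since $c=\operatorname{con}(u_c,o_0)\vee\operatorname{con}(o_0,v_c)$ is join-irreducible, one of $(u_c,c^-)$ and $(v_c,c^+)$ is a link. Apply Lemma 5 with one such link for each $c$, and call the result $M$. Every compact congruence of $A$ is a finite join of congruences generated inside the factors. So assertions 2 and 3 of Lemma 5 show that the natural map $S=\operatorname{Con}_cM_0\to\operatorname{Con}_cM$ is onto. It has the left inverse $\bar\delta$, so it is an isomorphism. The two stated properties follow. ∎

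## 4. Proof of Theorem 4

We first build a lattice $K$ in which the elements of $P\setminus S$ occur as distances only inside small, isolated chains. We then combine $K$ with $M$, and finally apply Lemma 5.

### Step 1. Words and arrows

Choose a set $\mathcal W$ of $P$-words consisting of:

* one word of value $p$ for each $p\in P\setminus S$;
* all one-letter words, and all words $ij$ with $i<j$ in $J$;
* all subwords of these.

By (H3), for each $w\in\mathcal W$ we can choose $c_w\in X$ with $c_w\ge\|w\|$. For $j\in X$ we choose $c_j=j$.

For $w=j_1\cdots j_n$, let $C_w$ be the chain $0<1<\dots<n$, with distance $j_{k+1}\vee\dots\vee j_l$ between $k<l$. An *arrow* is a map of one of the following types, where all the words involved belong to $\mathcal W$.

* **(A1)** $C_w\to C_{ww'}$, given by $k\mapsto k$.
* **(A2)** $C_{w'w}\to C_w$, given by $k\mapsto\max(0,k-|w'|)$.
* **(A3)** $C_j\to C_{ij}$ for $i<j$, given by $0\mapsto0$ and $1\mapsto2$.

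Each arrow $\varphi$ preserves the order and $0$. So it has an upper adjoint $\varphi^*(l)=\max\{k:\varphi(k)\le l\}$, which preserves the top element. In the three cases the adjoints are $l\mapsto\min(l,|w|)$, $l\mapsto l+|w'|$, and $(0,1,2)\mapsto(0,0,1)$. All arrows and their adjoints are nonexpansive.

### Step 2. A graph

We define a bipartite graph with *lower* and *upper* vertices. Each vertex $z$ has a word $w(z)$ and a color $\gamma(z)\in X$. An edge between an upper vertex $f$ and a lower vertex $e$ carries a map $\varphi_{fe}:C_{w(f)}\to C_{w(e)}$, which is the identity unless stated otherwise.

* For each $w\in\mathcal W$, take a lower vertex $h_w$, called a *hub*, with word $w$ and color $c_w$.
* For each arrow $\varphi:C_w\to C_{w'}$, add a path $h_w=z_0,z_1,\dots,z_6=h_{w'}$ with new interior vertices, the odd-numbered ones being upper. The vertices $z_1,z_2,z_3$ have word $w$, and $z_4,z_5$ have word $w'$. The edge $z_3z_4$ carries $\varphi$. One of $w,w'$ is a proper subword of the other; the interior vertices get the color of the hub of the longer word.
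* For each pair $\rho=(j,s)\in J\times S$ with $s\le j$, attach two upper *leaves* $f_\rho,g_\rho$ to $h_j$, with word $j$ and color $c_j$.

The graph has no 4-cycles. It has no isolated vertices, because $s=0$ is allowed in the last item. All vertices at most two edges away from $h_w$ have word $w$. It follows that
$$\gamma(z')\ge\|w(z)\|\quad\text{whenever }z,z'\text{ are at most two edges apart.}\tag{2}$$

### Step 3. The lattice $K$

Let $B$ be the set of pairs $b=(U,V)$, where $U$ is a finite set of lower vertices, $V$ is a finite set of upper vertices, and every vertex of $U$ is adjacent to every vertex of $V$. Put $(U,V)\le(U',V')$ if $U\supseteq U'$ and $V\subseteq V'$. Then $B$ is a lattice, with join $(U\cap U',V\cup V')$ and meet $(U\cup U',V\cap V')$.

Let $\delta_B(b,b')\in S$ be the join of the colors of the vertices that occur in exactly one of $b$ and $b'$. This is a distance on $B$.

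Put $r=(\emptyset,\emptyset)$. Call $b=(U,V)$ *mixed* if $U$ and $V$ are both nonempty, that is, if $b$ is incomparable with $r$. The mixed elements form a convex set.

Since there are no 4-cycles, a mixed element has $|U|=1$ or $|V|=1$. Its *center* is the element of $U$ if $|U|=1$, and the element of $V$ otherwise. If $b$ is mixed with center $z$, put $C_b=C_{w(z)}$ and $\|b\|=\|w(z)\|$. If $b$ is not mixed, put $C_b=\{0\}$ and $\|b\|=0$. The key property is
$$\delta_B(b,b')\ge\|b\|\quad\text{for all }b'\ne b.\tag{3}$$

To prove it, let $b$ be mixed. Every vertex of $b$ is equal or adjacent to its center. If $b'$ omits a vertex of $b$, apply (2) to that vertex. Otherwise $b'$ has an additional vertex. This vertex is adjacent to a vertex of $b$, because $U$ and $V$ are both nonempty, so (2) applies again.

Let $b\le b'$ both be mixed. Either they have the same center, or $b$ has an upper center $f$ and $b'$ has a lower center $e$ adjacent to $f$. Let $\varphi_{bb'}:C_b\to C_{b'}$ be the identity in the first case and $\varphi_{fe}$ in the second. If $b\le b'$ are not both mixed, let $\varphi_{bb'}$ be the zero map.

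The mixed elements form a convex set, and along a chain of them the center changes at most once. Hence $\varphi_{b'b''}\varphi_{bb'}=\varphi_{bb''}$ whenever $b\le b'\le b''$.

Now let $K=\{(b,k):b\in B,\ k\in C_b\}$, ordered by
$$(b,k)\le(b',k')\iff b\le b'\text{ and }\varphi_{bb'}(k)\le k'.$$
By the composition rule, $K$ is a lattice, with
$$(b,k)\vee(b',k')=\big(b\vee b',\ \max\{\varphi_{b,b\vee b'}(k),\varphi_{b',b\vee b'}(k')\}\big),$$
$$(b,k)\wedge(b',k')=\big(b\wedge b',\ \min\{\varphi^*_{b\wedge b',b}(k),\varphi^*_{b\wedge b',b'}(k')\}\big).$$
For $x=(b,k)$ we call $b=(U(x),V(x))$ the *base* of $x$. We identify a non-mixed $b$ with $(b,0)$.

All intervals of $K$ are finite. If $x\prec y$ is a covering pair, then the two bases differ in at most one vertex. Otherwise some $b''\in B$ lies strictly between the bases, and for $x=(b,k)$ the element $(b'',\varphi_{bb''}(k))$ lies strictly between $x$ and $y$.

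Define $\delta_K((b,k),(b',k'))$ to be $\delta_B(b,b')$ if $b\ne b'$, and the distance between $k$ and $k'$ in $C_b$ if $b=b'$. We check that this is a distance. The triangle inequality follows from (3). Now join $(b,k)$ and $(b',k')$ with a common element.

* If $b=b'$, the distance does not increase, because the maps $\varphi$ are nonexpansive.
* If the two results have different bases, it does not increase, because $\delta_B$ is a distance.
* Suppose that $b\ne b'$ but the results have the same base. The images of $k$ and $k'$ in the chain over this base are within $\|b\|$ and $\|b'\|$ of $0$, respectively. So the results are at distance at most $\|b\|\vee\|b'\|$, which is at most $\delta_B(b,b')$ by (3).

Meets are handled in the same way, using the adjoints and the top elements.

### Step 4. The lattice $L_0$

Take $M$ and $o$ from Lemma 6. For $j\in J$, put $\sigma(z)=j$ if $z$ is $h_j$ or a leaf attached to $h_j$. Put $\sigma(z)=0$ for all other vertices. Let $R$ be the set of all $(x,m)\in K\times M$ satisfying
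$$\operatorname{con}(o,m\vee o)\le\sigma(e)\quad\text{for all }e\in U(x),\tag{4}$$
$$\operatorname{con}(m\wedge o,o)\le\sigma(f)\quad\text{for all }f\in V(x).\tag{5}$$
Each inequality in (4) defines an ideal of $M$, and each inequality in (5) defines a filter. So $R$ is a sublattice of $K\times M$, and it contains $K\times\{o\}$. Give it the distance
$$\delta((x,m),(x',m'))=\delta_K(x,x')\vee\operatorname{con}(m,m').$$

For $\rho=(j,s)$ as in Step 2, let $t_\rho=((\{h_j\},\{f_\rho,g_\rho\}),1)\in K$ and $v_\rho=v_s$. Call $\rho$ *active at* $x$ if $t_\rho\le x$. Only finitely many $\rho$ are active at any $x$. Observe that
$$\text{if }f_\rho\in V(x)\text{ or }g_\rho\in V(x),\text{ then }m=v_\rho\text{ satisfies (4) at }x.\tag{6}$$
Indeed, in that case $U(x)\subseteq\{h_j\}$, and $\operatorname{con}(o,v_s)\le s\le j$. Therefore
$$\mathrm{cl}(x,m)=\Big(x,\ m\vee\bigvee\{v_\rho:\rho\text{ is active at }x\}\Big)$$
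defines a closure operator on $R$. Here and below an empty join is omitted.

This operator is nonexpansive. Let $d=\delta((x,m),(x',m'))$, and for elements of $M$ write $n\equiv n'$ if $\operatorname{con}(n,n')\le d$. Suppose that $\rho=(j,s)$ is active at $x$ but not at $x'$. Then $t_\rho\wedge x'\ne t_\rho=t_\rho\wedge x$. By (3) and the definition of $C_j$, every other element of $K$ is at distance at least $j$ from $t_\rho$. Hence $d\ge j$. Applying (5) to $f_\rho$ gives $v_\rho\equiv o\equiv m\wedge o$, and so $m\vee v_\rho\equiv m$. The same holds with the two points interchanged. Thus, modulo $\equiv$, only the $\rho$ active at both $x$ and $x'$ contribute to the two closures, which proves the claim.

Let $L_0$ be the lattice of closed elements, with the distance $\delta$. The projection $L_0\to K$ is a lattice homomorphism, and $\{r\}\times M$ is a sublattice of $L_0$.

**Claim 1.** *The element $(r,o)$ is a root of $L_0$, and the range of $\delta$ on $L_0$ is $P$.*

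*Proof.* The distance between $(x,m)$ and $(x',m')$ lies in $S$ unless $x$ and $x'$ are distinct and have the same mixed base $b=(U,V)$. In particular, $(r,o)$ is a root.

Consider the exceptional case. If the center of $b$ is $h_j$ with $j\in J$, then (4) and (5) give $\operatorname{con}(m,m')\le j$, so the distance is $j$. For any other center, both $U$ and $V$ contain a vertex with $\sigma=0$. Then $m=m'=o$, and the distance is the value of a subword of a $P$-word. So the range is contained in $P$.

Each $s\in S$ is the distance between $(r,u_s)$ and $(r,v_s)$. For $w\in\mathcal W$, choose $b$ with center $h_w$. Then $\mathrm{cl}((b,0),o)$ and $\mathrm{cl}((b,|w|),o)$ are at distance $\|w\|$. So every element of $P$ is attained. ∎

### Step 5. Generators of $\operatorname{Con}_cL_0$

**Claim 2.** *Any $(x,m)\le(x',m')$ in $L_0$ are joined by a finite chain in $L_0$ in which each step either changes only the $M$-coordinate, or has the form $(y,n)<(y',n)$ with $y\prec y'$.*

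*Proof.* Use induction on the size of the interval $[x,x']$. The case $x=x'$ is trivial. Otherwise choose $y$ with $x\prec y\le x'$, and put
$$\ell=o\vee\bigvee\{v_\rho:\rho\text{ is active at }y\},\qquad n=m\vee(\ell\wedge m').$$
Then $m\le n\le m'$, so it suffices to show that $(x,n)$ and $(y,n)$ lie in $L_0$.

If $\rho$ is active at $y$, then $V(x)$ contains $f_\rho$ or $g_\rho$, since the bases of $x$ and $y$ differ in at most one vertex. By (6), the element $n\le m\vee\ell$ satisfies (4) at $x$, and hence at $y$.

Since $n\ge m$, the pair $(x,n)$ satisfies (5) and is closed. Since $n\wedge o=m'\wedge o$ and $V(y)\subseteq V(x')$, the pair $(y,n)$ satisfies (5). Finally, any $\rho$ active at $y$ is active at $x'$, so $v_\rho\le\ell\wedge m'\le n$. Thus $(y,n)$ is closed. ∎

We now compute the congruences generated by these steps. Let $\mu:S\to\operatorname{Con}_cL_0$ be the semilattice homomorphism induced by the embedding $m\mapsto(r,m)$.

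**Steps in $M$.** For $(x,m)\le(x,n)$ in $L_0$, we have
$$\operatorname{con}((x,m),(x,n))=\mu(\operatorname{con}(m,n)).\tag{7}$$
This holds because the interval from $(x\wedge r,m)$ to $(x\wedge r,n)$ transposes up both to the given interval and to the interval from $(r,m)$ to $(r,n)$.

**Steps in $K$.** Every covering pair $x\prec x'$ of $K$ lifts to a pair $(x,m),(x',m)$ in $L_0$, by Claim 2 applied to $\mathrm{cl}(x,o)\le\mathrm{cl}(x',o)$. Let $(y,n),(y',n)$ be a lift of another covering pair $y\prec y'$.

If $x\le y$ and $y'\le x'\vee y$, then the map $\xi\mapsto(\xi\vee(y,n))\wedge(y',n)$ sends the first lift to the second. Dually, if $y'\le x'$ and $x\wedge y'\le y$, then so does the map $\xi\mapsto(\xi\wedge(y',n))\vee(y,n)$. In particular, the congruence $\kappa(x,x')$ generated by a lift does not depend on the lift, and for covering pairs we have
$$x\le y,\ \ y'\le x'\vee y\ \Longrightarrow\ \kappa(y,y')\le\kappa(x,x'),\tag{8}$$
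$$x\le y,\ \ x'\le y',\ \ x'\nleq y\ \Longrightarrow\ \kappa(y,y')=\kappa(x,x').\tag{9}$$

*Covering pairs with different bases.* For an upper vertex $f$ put $\kappa_f=\kappa(r,(\emptyset,\{f\}))$. For a lower vertex $e$ put $\kappa_e=\kappa((\{e\},\emptyset),r)$. If the bases of $x\prec x'$ differ in the vertex $z$, then $\kappa(x,x')=\kappa_z$. For upper $z$, (9) shows that both sides equal $\kappa((\emptyset,V(x)),(\emptyset,V(x')))$. For lower $z$, it shows that both equal $\kappa((U(x),\emptyset),(U(x'),\emptyset))$.

*Covering pairs with the same base.* Write $\kappa[b,k]=\kappa((b,k-1),(b,k))$. By (9),
$$b\le b',\ \ \varphi_{bb'}(k-1)=l-1,\ \ \varphi_{bb'}(k)=l\ \Longrightarrow\ \kappa[b,k]=\kappa[b',l].\tag{10}$$
If two mixed elements have the same lower center, then so does their join. An upper center $f$ belongs to exactly one mixed element, namely $(N(f),\{f\})$, where $N(f)$ is the set of its two neighbors. So by (10), $\kappa[b,k]$ depends only on $k$ and the center of $b$.

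For each edge $ef$ of a path from Step 2, apply (10) to $(N(f),\{f\})\le(\{e\},\{f\})$. The identity edges show that $\kappa[b,k]$ depends only on $k$ and the word of the center. The arrows (A1) and (A2) then allow us to delete all letters after and before the $k$-th one. Hence $\kappa[b,k]$ depends only on the $k$-th letter $j$ of that word. Denote this congruence by $\pi_j$.

By Claim 2, **the semilattice $\operatorname{Con}_cL_0$ is generated by the congruences $\mu(s)$, $\kappa_z$ and $\pi_j$.**

**Claim 3.** *For $i,j\in J$ and $s\in S$:*

*(i) $i\le j$ implies $\pi_i\le\pi_j$;*

*(ii) $\pi_j\le\kappa_{h_j}$;*

*(iii) $s\le j$ implies $\mu(s)\le\pi_j$.*

*Proof.* (i) Let $i<j$, and choose $b\le b'$ such that $\varphi_{bb'}$ is the arrow (A3) from $C_j$ to $C_{ij}$. Then $(b,1)\vee(b',0)=(b',2)$. So (8) gives $\pi_i=\kappa[b',1]\le\kappa[b,1]=\pi_j$.

(ii) Let $b=(\{h_j\},\{f\})$, where $f$ is a neighbor of $h_j$. Then $(\{h_j\},\emptyset)\le(b,0)$ and $(b,1)\le(\emptyset,\{f\})=r\vee(b,0)$. Apply (8).

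(iii) Let $\rho=(j,s)$, $b=(\{h_j\},\{f_\rho\})$ and $b'=(\{h_j\},\{f_\rho,g_\rho\})$. The four elements
$$((b,0),u_s),\quad((b,1),u_s),\quad((b',0),u_s),\quad((b',0),v_s)$$
belong to $L_0$, and the first two generate $\pi_j$. Joining the first two with the third gives $((b',0),u_s)$ and $(t_\rho,v_s)$. The fourth element lies between these. So $\pi_j$ collapses the third and the fourth, which generate $\mu(s)$ by (7). ∎

### Step 6. The lattice $L$

With respect to the root $(r,o)$, the following are links in $L_0$, for each upper vertex $f$ and each lower vertex $e$:
$$\big(((\emptyset,\{f\}),o),\ (r,\gamma(f)^+)\big),\qquad\big(((\{e\},\emptyset),o),\ (r,\gamma(e)^-)\big).$$
Let $L$ be obtained from $L_0$ by applying Lemma 5 to all these links. By Claim 1 and Lemma 5, the range of $\delta$ on $L$ is $P$. If $D$ is finite, then all the objects constructed, including $L$, are finite.

We keep the notation $\mu(s),\kappa_z,\pi_j$ for the images of these congruences in $\operatorname{Con}_cL$. Now $\kappa_z=\mu(\gamma(z))$ for every vertex $z$. So $\operatorname{Con}_cL$ is generated by the $\mu(s)$ and the $\pi_j$. For $c\in X$ we have $\gamma(h_c)=c$, so Claim 3 gives $\mu(c)\le\pi_c\le\kappa_{h_c}=\mu(c)$. Thus
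$$\pi_c=\mu(c)\quad\text{for all }c\in X.\tag{11}$$

The homomorphism $\bar\delta:\operatorname{Con}_cL\to D$ sends $\mu(s)$ to $s$ and $\pi_j$ to $j$. It is onto by (H1). It remains to show that it reflects the order. Let
$$\eta=\mu(t)\vee\pi_{j_1}\vee\dots\vee\pi_{j_n},\qquad d=\bar\delta(\eta)=t\vee j_1\vee\dots\vee j_n.$$
We show that every generator whose image lies below $d$ lies below $\eta$.

Let $j\in J$ with $j\le d$. Since $j$ is join-prime, either $j\le j_i$ for some $i$, or $j\le t$. In the first case $\pi_j\le\eta$ by Claim 3(i). In the second case (H2) gives $c\in X$ with $j\le c\le t$. Then $\pi_j\le\pi_c=\mu(c)\le\mu(t)\le\eta$, by Claim 3(i) and (11).

Let $s\in S$ with $s\le d$. By distributivity and (H1), $s$ is a finite join of elements of $S\cup J$, each of which lies below one of $t,j_1,\dots,j_n$. Using (H2), replace each joinand $j\in J$ by some $c\in X$ with $j\le c\le s$. Since $c$ is join-prime, it too lies below one of $t,j_1,\dots,j_n$. Thus $s$ is a finite join of elements $s'\in S$, each below $t$ or below some $j_i$. For each of them $\mu(s')\le\eta$, by Claim 3(iii) in the latter case. Hence $\mu(s)\le\eta$.

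Therefore $\bar\delta$ is an isomorphism. It maps $\operatorname{Princ}L$ onto the range of $\delta$, which is $P$. This proves Theorem 4. ∎

## 5. Proofs of Theorems A and B

*Proof of Theorem A.* Call a down-set $I$ of $P$ an *$S$-ideal* if $0\in I$ and $I\cap S$ is closed under joins. The $S$-ideals form an algebraic lattice that contains every ${\downarrow}p$. Its meet is intersection, and its join is
$$I\vee I'=I\cup I'\cup{\downarrow}\{s\vee s':s\in I\cap S,\ s'\in I'\cap S\}.$$

The semilattice $S$ is distributive by condition 1. So by condition 2, an element of $P\setminus S$ that lies below $s\vee s'$ lies below $s$ or below $s'$. Hence $I\mapsto(I\cap S,\ I\setminus S)$ is a lattice embedding into the product of the ideal lattice of $S$ and the power set of $P\setminus S$. The lattice of $S$-ideals is therefore distributive, and so is its semilattice $D$ of compact elements.

Identify $p$ with ${\downarrow}p$. Then $P$ generates $D$, and $S$ is a subsemilattice of $D$. Let $J$ consist of $P\setminus S$ and the join-irreducible elements of $S$. By the embedding just described, all elements of $J$ are join-prime in $D$.

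Hypothesis (H1) holds because $S\cup J=P$. Hypothesis (H2) follows from condition 2. Hypothesis (H3) follows from condition 2 and the cofinality of $S$, using one-letter words. Now apply Theorem 4. ∎

*Proof of Theorem B.* For $X\subseteq J$, let $S_X$ be the subsemilattice of $D(J)$ generated by $X$. Then $S_X\cong D(X)$, so by (R2) it is isomorphic to $\operatorname{Con}_c$ of a lattice. Moreover $J\cap S_X=X$, and (H1) and (H2) hold for $S=S_X$.

(a) Take $X$ as in (C2), so that $S_X\subseteq P$. Since $J$ is directed, every element of $D(J)$ lies below an element of $X$. Together with (C1), this gives (H3), and Theorem 4 applies.

(b) This follows from (a) and Lemma 3.

(c) If $Y$ is cofinal, apply Theorem 4 with $S=S_Y$. Here $P\setminus S\subseteq J$, so (H3) holds. If $J$ has a cofinal chain, then this chain witnesses (C2). Also (C1) holds, since every word over $Y$ is a $P$-word. So (a) applies.

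Conversely, suppose that the pair is realizable and that some $j\in J$ lies below no element of $Y$. Take $T$ from Lemma 1. The set $\{t\in T:t\ge j\}$ is cofinal, closed under joins, and contained in $J$. A set of join-irreducible elements that is closed under joins is a chain. So $J$ has a cofinal chain. ∎

Call an element of a poset *irreducible* if it is not the join of a finite, possibly empty, set of strictly smaller elements.

**Corollary 7.** *Let $P$ be a poset with zero that satisfies DCC and in which every countable subset has an irreducible upper bound. Then $P$ is representable if and only if, for some poset $J$, it is isomorphic to a subset of $D(J)$ satisfying (C1) and (C2).*

*Proof.* Whenever $J\subseteq P\subseteq D(J)$, the irreducible elements of $P$ belong to $J$. Hence every countable subset of $J$ has an upper bound in $J$. Sufficiency therefore follows from Theorem B(a).

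Conversely, let $P=\operatorname{Princ}L$. By Lemma 2, $\operatorname{Con}_cL$ is generated by its set $J\subseteq P$ of join-irreducible elements. Thus $\operatorname{Con}_cL\cong D(J)$, and Theorem B(b) applies. ∎
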